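\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[a4paper,left=31mm,right=31mm,top=30mm,bottom=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hs}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\Ns}{\mathcal N}
\newcommand{\Ls}{\mathcal L}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathbb X}
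\newcommand{\Y}{\mathbb Y}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Adapted Skorokhod representation in continuous time]{Skorokhod representation for the adapted weak topology in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beiglb\"ock, Pfl\"ugl and Schrott showed that in finite discrete time the adapted Wasserstein distance and adapted weak convergence can be realized on a single stochastic basis. We extend both results to continuous time, where the filtrations have to be allowed to differ by a small delay. A Skorokhod representation can then be asked to cover all processes simultaneously, to give almost sure convergence of the paths, and to give deterministic delays tending to zero. We prove that any two of these requirements can be met and that all three cannot. The last two can be met for every continuous family indexed by a given compact metric space if and only if this space is totally disconnected.
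\end{abstract}
\maketitle

\section{Introduction}
The weak topology treats a stochastic process as a random path and ignores what is known about this path at which time. The adapted weak topology, which goes back to Aldous \cite{Al81} and Hoover--Keisler \cite{HK84,Ho91}, retains this information. It is metrized by the \emph{adapted Wasserstein distance}, see \cite{BBP} for discrete and \cite{BBPSZ} for continuous time.

For processes with $N$ time steps, Beiglb\"ock, Pfl\"ugl and Schrott \cite{BPS} described both notions by means of processes on one stochastic basis. The distance is the least $L^p$-distance between equivalent processes on a common basis. Moreover, all processes can be represented at once on $[0,1]^N$ in such a way that adapted weak convergence becomes almost sure convergence. In this article we carry these two theorems over to continuous time, and we identify the point at which the second one breaks down.

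\subsection{The delay between filtrations}
A \emph{filtration} $\F=(\F_t)_{t\in[0,1]}$ always satisfies the usual conditions, and $\F_1$ contains all events. We put $\F_t=\F_1$ for $t>1$ and let $\F_t$ be trivial for $t<0$. A \emph{filtered process} is a probability space with a filtration and an adapted process whose paths lie in $D([0,1];\R^d)$. We fix a complete metric $d$ for the $J_1$-topology on this space.\footnote{Apart from the negative results, everything is proved for random variables in an arbitrary Polish space. This includes continuous processes with the uniform distance.} The space of Hoover--Keisler equivalence classes of filtered processes, with the adapted weak topology, is denoted by $\FP$. The subset of classes with finite $p$-th moment is $\FP_p$, and $\FP_0=\FP$. We write $(\G,Y)\in x$ if the filtration $\G$ and the process $Y$ represent the class $x$.

In continuous time, a convergent sequence can in general not be represented with a common filtration. For instance, let $\xi$ be a fair sign and consider the processes $\xi\,(t-\frac12-h)^+$ with their natural filtrations. They converge as $h\downarrow0$. In a common filtration, however, the sign of the limit is known at time $\frac12$, when the other signs are still unpredictable, and so it is independent of each of them. We therefore compare different filtrations on the same probability space.

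\begin{definition}
Two filtrations $\F,\G$ are \emph{$\eps$-interleaved} on an event $A\in\F_0\cap\G_0$ if, for all $t$, the trace of $\F_t$ on $A$ is contained in $\G_{t+\eps}$ and the trace of $\G_t$ on $A$ is contained in $\F_{t+\eps}$. Their \emph{delay} is
\[
\delta(\F,\G):=\min\{\eps\ge0:\ \F_t\subset\G_{t+\eps}\text{ and }\G_t\subset\F_{t+\eps}\text{ for all }t\}.
\]
We say that $\G^n\to\G$ \emph{almost surely} if there are $\G^n_0\cap\G_0$-measurable random variables $L_n\to0$ a.s.\ such that $\G^n$ and $\G$ are $\eps$-interleaved on $\{L_n\le\eps\}$ for every $\eps>0$.
\end{definition}

\subsection{Adapted Wasserstein distance}
The distance $\AW_p$ of \cite{BBPSZ} is defined through couplings that are bicausal up to a time shift, see \eqref{eq:AW} below. It has the following probabilistic description, in which $\|Z\|_0:=\E[|Z|\wedge1]$.

\begin{theorem}\label{thm:AW}
For $p\in\{0\}\cup[1,\infty)$ and $x^0,x^1\in\FP_p$,
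\[
\AW_p(x^0,x^1)=\min\big\{\delta(\G^0,\G^1)+\|d(Y^0,Y^1)\|_p\big\},
\]
where the minimum runs over all $(\G^0,Y^0)\in x^0$ and $(\G^1,Y^1)\in x^1$ on a common standard Borel probability space.
\end{theorem}

\subsection{Skorokhod representation}
The role of the cube $[0,1]^N$ is taken by $\Omega:=[0,1]^{\Q\cap[0,1]}$ with the product $\lambda$ of Lebesgue measures. Its canonical filtration $\B$ reveals the $q$-th coordinate at time $q$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $\eps>0$. For each of \emph{(a)} and \emph{(b)} there is a map that assigns to every $x\in\FP$ a representative $(\G^x,Y^x)\in x$ on $(\Omega,\lambda)$, with $\delta(\G^x,\B)\le\eps$, and that has the stated property.
\begin{enumerate}[label=\emph{(\alph*)}]
\item $x_n\to x$ if and only if $Y^{x_n}\to Y^x$ and $\G^{x_n}\to\G^x$ almost surely. In fact, for every $x$ and almost every $\omega$, the map $y\mapsto Y^y(\omega)$ is continuous at $x$.
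\item $x_n\to x$ if and only if $Y^{x_n}\to Y^x$ in probability and $\delta(\G^{x_n},\G^x)\to0$. The map is a homeomorphism onto a closed subset of the space of filtered processes on $(\Omega,\lambda)$, metrized by $\delta+\|d\|_0$. On $\FP_p$, we have $\AW_p(x_n,x)\to0$ if and only if $\delta(\G^{x_n},\G^x)+\|d(Y^{x_n},Y^x)\|_p\to0$.
\end{enumerate}
These two statements cannot be merged:
\begin{enumerate}[label=\emph{(\alph*)},start=3]
\item There is no choice of representatives $(\G^x,Y^x)\in x$, $x\in\FP$, on a common probability space such that $x_n\to x$ implies both $Y^{x_n}\to Y^x$ a.s.\ and $\delta(\G^{x_n},\G^x)\to0$.
\end{enumerate}
\end{theorem}

Since all filtrations in Theorem~\ref{thm:main} are uniformly close to $\B$, part (a) contains the discrete-time theorem of \cite{BPS}, including its common filtration, see Remark~\ref{rem:discrete}. The obstruction in (c) is topological, and it can be located exactly.

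\begin{theorem}\label{thm:families}
For a compact metric space $K$ the following are equivalent:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $K$ is totally disconnected.
\item For every continuous map $K\to\FP$, $c\mapsto x_c$, there are $(\G^c,Y^c)\in x_c$ on a common probability space such that $c_n\to c$ implies $Y^{c_n}\to Y^c$ a.s.\ and $\delta(\G^{c_n},\G^c)\to0$.
\end{enumerate}
\end{theorem}

The choice $K=\N\cup\{\infty\}$ shows that for a single sequence nothing has to be given up.

\begin{corollary}\label{cor:seq}
We have $x_n\to x$ in $\FP$ if and only if there are $(\G^n,Y^n)\in x_n$ and $(\G,Y)\in x$ on a common probability space such that $Y^n\to Y$ a.s.\ and $\delta(\G^n,\G)\to0$.
\end{corollary}

\subsection{Organization of the paper}
\underline{Section 2} discusses earlier work and fixes the setting. In \underline{Section 3} we glue couplings along trees and prove Theorem~\ref{thm:AW}. \underline{Section 4} approximates filtered processes by finite Markov chains. The point there is to refine a chain in such a way that large errors are confined to one event, which does not depend on the process being approximated. In \underline{Section 5} we iterate this refinement to represent totally disconnected families. We then derive the two simultaneous representations and close with the counterexample.

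\section{Background}
\subsection{Remarks on related literature}
The theorems that we extend are those of \cite{BPS}. In discrete time, the representation of sequences and of absolutely continuous curves on a common basis is also studied in \cite{AKPR}. Without filtrations, the simultaneous representation of all laws is due to Blackwell--Dubins \cite{BD83}.

The closest earlier result in continuous time is due to Hoover \cite{Ho91}. He represents a given convergent sequence by almost surely convergent random variables with different filtrations, which converge in a sense introduced there. As observed in \cite{BPS}, his continuous-time argument uses an amalgamation theorem that is false as stated. Corollary~\ref{cor:seq} should be regarded as a form of Hoover's theorem, with exact inclusions between the filtrations and with an independent proof. Such inclusions imply $\E[Z|\G^n_t]\to\E[Z|\G_t]$ in $L^2$ for all $Z\in L^2$ whenever $\G_{t-}=\G_t$; see \cite{CMS01} for convergence of filtrations in terms of conditional expectations. They are also the source of the difficulty. Applying \cite{BD83} to the laws of the iterated prediction processes of \cite{BPSZ} gives almost surely convergent paths, but no control of the delay. We are not aware of earlier versions of Theorem~\ref{thm:main} or Theorem~\ref{thm:families}.

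Several of our tools are borrowed. The space $\FP$ and the distance $\AW_p$ come from \cite{BPSZ,BBPSZ}. The gluing and compactness arguments of Section~3 are variants of standard ones, see \cite{BBPSZ,JL26}; the second of these articles also studies stability under time shifts. Approximation by finite chains appears in \cite{BBP,BBPSZ}, and compactness criteria in \cite{Ho91,BPSZ}. Splitting off a small part of a law is the device of the classical proof of Skorokhod's theorem \cite{Du68}. The passage to a totally disconnected parameter space is Milyutin's construction, whose connection with Skorokhod's theorem is explained in \cite{BK02}. The definition of $\delta$ imitates the interleaving distance of persistence theory \cite{CCGGO}, and \eqref{eq:join} and \eqref{eq:L} imitate McShane's extension formula.

\subsection{Notation}
Probability spaces are standard Borel and completed. The \emph{augmentation} of an increasing family $(\Hs_t)_{t<1}$ of $\sigma$-algebras is the smallest filtration that contains it. Inclusions up to a delay $\eps$ are preserved by joins and by augmentation.

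By right-continuity the minimum defining $\delta$ exists, and $\delta$ is a metric on the filtrations of a given space. This metric is complete. Indeed, suppose that $r_k:=\sum_{l\ge k}\delta(\G^l,\G^{l+1})<\infty$. Then $\G^k_{t+r_k}$ decreases in $k$, and $\G_t:=\bigcap_k\G^k_{t+r_k}$ defines a filtration with $\delta(\G^k,\G)\le r_k$.

\subsection{The space of filtered random variables}
Let $(S,d)$ be a Polish metric space. Following \cite{Ho91,BPSZ}, a \emph{filtered random variable} $\X$ consists of a probability space $(\Omega^\X,\Prob^\X)$, a filtration $\F^\X$ and a random variable $X$ in $S$. No adaptedness is required.

A coupling $\pi$ of $\Prob^\X$ and $\Prob^\Y$ is \emph{$\eps$-bicausal} if, for every $t$, the $\sigma$-algebras $\F^\Y_t$ and $\F^\X_1$ are conditionally independent given $\F^\X_{t+\eps}$, and the same holds with $\X$ and $\Y$ exchanged. The first condition means that
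\begin{equation}\label{eq:causal}
\int\big(f-\E[f|\F^\X_{t+\eps}]\big)\,g\;d\pi=0
\end{equation}
for all bounded $\F_1^\X$-measurable $f$ and all bounded $\F^\Y_t$-measurable $g$. Equivalently, $\E_\pi[g|\F_1^\X]$ is $\F^\X_{t+\eps}$-measurable for all such $g$. For variables with finite $p$-th moment one sets
\begin{equation}\label{eq:AW}
\AW_p(\X,\Y):=\inf\big\{\eps+\|d(X,Y)\|_{L^p(\pi)}:\ \eps\ge0,\ \pi\text{ is }\eps\text{-bicausal}\big\},
\end{equation}
and we abbreviate $\AW:=\AW_0$. We will see in Theorem~\ref{thm:star} that this is a pseudometric. Variables at distance zero are called \emph{equivalent}, and $\FR(S)$ is the metric space of equivalence classes.

Note that $\AW(\X^n,\X)\to0$ if and only if there are $\eps_n$-bicausal couplings, with $\eps_n\to0$, under which the law of $(X^n,X)$ converges weakly to the law of $(X,X)$. Hence the topology of $\FR(S)$ does not depend on $d$. For the same reason, if $S$ is a subspace of $S'$, then $\FR(S)$ is a subspace of $\FR(S')$.

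The only result on adapted topologies that we take from the literature is the following. It identifies $\FP$ with the set of adapted elements of $\FR(D([0,1];\R^d))$.

\begin{theorem}[\cite{BPSZ,BBPSZ}]
Every c\`adl\`ag filtered process is Hoover--Keisler equivalent to one on a standard Borel space. On such processes, $\AW_p$ depends only on the Hoover--Keisler classes, and $\AW$ is a metric on $\FP$ that induces the adapted weak topology.
\end{theorem}

\section{Extensions and the adapted Wasserstein distance}
In this section we translate back and forth between $\eps$-bicausal couplings and interleaved filtrations.

\begin{definition}
A filtered random variable $(\G,X\circ\phi)$ is an \emph{extension} of $\X$ if $\phi$ is a measure preserving map into $\Omega^\X$ such that $\E[f\circ\phi\,|\G_t]=\E[f|\F^\X_t]\circ\phi$ for all $t$ and all bounded measurable $f$.
\end{definition}

In particular $\phi^{-1}\F^\X_t\subset\G_t$. Joining an independent filtration produces an extension. We usually suppress $\phi$.

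\begin{lemma}\label{lem:upper}
If $(\G,X)$ and $(\Hs,Y)$ are extensions of $\X$ and $\Y$ on the same probability space, then
\[
\AW_p(\X,\Y)\le\delta(\G,\Hs)+\|d(X,Y)\|_p .
\]
In particular, a filtered random variable is equivalent to each of its extensions.
\end{lemma}
\begin{proof}
Let $\eps=\delta(\G,\Hs)$. In \eqref{eq:causal}, the function $g$ is $\G_{t+\eps}$-measurable and $\E[f|\F^\X_{t+\eps}]=\E[f|\G_{t+\eps}]$. By symmetry, the joint law of the maps into $\Omega^\X$ and $\Omega^\Y$ is therefore $\eps$-bicausal.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let filtered random variables $\X^v$ be indexed by the vertices of a countable tree. For each edge $vw$, let $\pi_{vw}$ be an $\eps_{vw}$-bicausal coupling of $\X^v$ and $\X^w$. Then there are extensions $(\G^v,X^v)$ of the $\X^v$ on a common space such that, for every edge, $\delta(\G^v,\G^w)\le\eps_{vw}$ and $(X^v,X^w)$ has the same law as under $\pi_{vw}$.
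\end{lemma}
\begin{proof}
Equip the product of the underlying spaces with the law that is Markov along the tree and has edge marginals $\pi_{vw}$. Let $\Delta$ be the path distance for the edge lengths $\eps_{vw}$, write $\F^w$ for the filtration of $\X^w$, and let $\G^v$ be the augmentation of
\begin{equation}\label{eq:join}
\bigvee_w\F^w_{t-\Delta(v,w)},\qquad t<1 .
\end{equation}
The triangle inequality for $\Delta$ gives $\delta(\G^v,\G^w)\le\Delta(v,w)$.

Fix $v$ and $t<1$. Consider a product $g=\prod_wg_w$ over a finite subtree containing $v$, where $g_w$ is bounded and $\F^w_{t-\Delta(v,w)}$-measurable. Let $w\ne v$ be a leaf of this subtree and $w'$ its neighbor. The conditional expectation of $g_w$ given the other coordinates of the subtree is $\E[g_w|\F_1^{w'}]$, and this is $\F^{w'}_{t-\Delta(v,w')}$-measurable by causality. Removing the leaves one by one, we find that $\E[g|\F^v_1]$ is $\F_t^v$-measurable. Consequently, for bounded $\F^v_1$-measurable $f$, the conditional expectation of $f$ given \eqref{eq:join} is $\E[f|\F^v_t]$. By backward martingale convergence this persists after augmentation.
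\end{proof}

The next statement contains Theorem~\ref{thm:AW}.

\begin{theorem}\label{thm:star}
The function $\AW_p$ is a pseudometric, and its zero set does not depend on $p$. Any representatives $(\G,Y)$ of $\X$ and $(\G',Y')$ of $\X'$ on a common space satisfy $\AW_p(\X,\X')\le\delta(\G,\G')+\|d(Y,Y')\|_p$. Given $\X,\X^1,\X^2,\dots$ with finite $p$-th moments, there are extensions $(\G,X)$ and $(\G^n,X^n)$ on a common space such that
\[
\AW_p(\X,\X^n)=\delta(\G,\G^n)+\|d(X,X^n)\|_p\qquad\text{for all }n.
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:glue} for a path with three vertices and Lemma~\ref{lem:upper} give the triangle inequality.

Next we show that the infimum in \eqref{eq:AW} is attained. Choose Polish topologies on the two spaces for which Borel versions of $X$ and $Y$ are continuous. By tightness there is a minimizing sequence $(\eps_k,\pi_k)$ with $\eps_k\to\eps$ and $\pi_k\to\pi$ weakly. As the marginals are fixed, approximation in $L^1$ by continuous functions shows that $\int fg\,d\pi_k\to\int fg\,d\pi$ for all bounded measurable $f$ on $\Omega^\X$ and $g$ on $\Omega^\Y$. So $\pi$ satisfies \eqref{eq:causal} with every $\eps'>\eps$, and then with $\eps$ by right-continuity. The other direction of causality is symmetric, and the cost is lower semicontinuous. Hence $(\eps,\pi)$ is optimal.

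In particular, $\AW_p(\X,\Y)=0$ if and only if $X=Y$ a.s.\ under some $0$-bicausal coupling, a condition that does not involve $p$. The inequality for representatives now follows from Lemma~\ref{lem:upper}. For the last claim, glue optimal couplings along the star with center $\X$.
\end{proof}

\begin{remark}\label{rem:inv}
By Theorem~\ref{thm:star}, equivalent variables have a common extension. Thus, for bounded Borel $f$, the statements `$f(X)$ is $\F_t$-measurable' and `$\E[f(X)|\F_t]=0$' depend only on the class of $\X$. In particular, every representative of an adapted process is adapted. It therefore suffices to prove our positive results for $\FR(S)$.
\end{remark}

We also need to condition on events that are known at time zero.

\begin{lemma}\label{lem:mix}\leavevmode
\begin{enumerate}[label=\emph{(\roman*)}]
\item Let $(A_i)$ be a countable partition of $\Omega^\X$ into events of $\F_0^\X$. If $\X$ conditioned on $A_i$ is equivalent to $\Y$ whenever $\Prob(A_i)>0$, then $\X$ is equivalent to $\Y$.
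\item If $\X$ and $\Y$ live on the same space and their filtrations are $\eps$-interleaved on $A$, then $\AW(\X,\Y)\le\eps+\|d(X,Y)\|_0+\Prob(A^c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conditioning on an event of $\F_0$ does not change conditional expectations on this event, and \eqref{eq:causal} is linear in $\pi$. For (i), take $\sum_i\Prob(A_i)\pi_i$, where $\pi_i$ is a $0$-bicausal coupling of cost zero for the $i$-th piece. For (ii), take the diagonal coupling on $A$ and the independent coupling on $A^c$.
\end{proof}

\section{Finite chains}
The purpose of this section is to approximate filtered random variables by finite Markov chains, in a one-sided sense that is stable under perturbation and allows for refinement. Throughout the section $S$ is compact and has diameter at most $1$.

A \emph{chain} $\A$ of length $N$ consists of finite sets $A_0=\{o\},A_1,\dots,A_N$, stochastic matrices $P_j$ from $A_j$ to $A_{j+1}$, and a map $e:A_N\to S$. A \emph{realization} of $\A$ consists of $\sigma$-algebras $\Hs_0\subset\dots\subset\Hs_N$, with $\Hs_0$ trivial, and $\Hs_j$-measurable random variables $a_j\in A_j$ such that
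\[
\Prob(a_{j+1}=b\,|\Hs_j)=P_j(a_j,b),\qquad b\in A_{j+1}.
\]
It gives rise to the filtered random variable $e(a_N)$ with the filtration $\Hs_{\lfloor Nt\rfloor}$, $t<1$. All these variables are extensions of the one defined on $A_0\times\dots\times A_N$, and we denote their class again by $\A$.

For a filtration $\F$ and $h\in[0,1/N)$, let $\F^{[h]}_0$ be trivial and put $\F^{[h]}_j:=\F_{j/N+h}$ for $1\le j\le N$. We add a cemetery state $\dagger$ and set $P_j(\dagger,\cdot):=0$.

\begin{definition}
Let $\eta\in(0,1)$ and $\eps>0$. A filtered random variable $(\F,X)$ \emph{$(\eta,\eps,h)$-follows} $\A$ if there are $\F_j^{[h]}$-measurable random variables $\xi_j\in A_j\cup\{\dagger\}$, called \emph{witnesses}, such that $\xi_0=o$ and, almost surely,
\begin{align}
\Prob(\xi_{j+1}=b\,|\F^{[h]}_j)&\ge(1-\eta)P_j(\xi_j,b)&&\text{for all }j<N,\ b\in A_{j+1},\label{eq:follow}\\
d(e(\xi_N),X)&\le\eps&&\text{on }\{\xi_N\ne\dagger\}.\label{eq:close}
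\end{align}
A class $(\eta,\eps,h)$-follows $\A$ if one of its representatives does.
\end{definition}

\begin{lemma}\label{lem:exist}
Let $(\F,X)$, $N$, $\eta$ and $\eps$ be given, together with finitely valued $\F_{j/N}$-measurable random variables $\beta_j$, $1\le j\le N$. Then $(\F,X)$ $(\eta,\eps,0)$-follows a chain of length $N$, with witnesses that avoid $\dagger$ and such that $\beta_j$ is a function of $\xi_j$. For constant $\beta_j$, the chain can be taken from a finite list that depends only on $N,\eta,\eps$.
\end{lemma}
\begin{proof}
Round $X$ to a variable $\widehat X$ in a fixed finite $\eps$-net. Put $\xi_N=(\beta_N,\widehat X)$, and let $e$ be the second projection. Suppose that $A_{j+1}$ and $\xi_{j+1}$ have been defined. Every probability vector $\nu$ on $A_{j+1}$ belongs to the open set
\[
O_\nu:=\{\mu:\ \mu(b)>(1-\eta)\nu(b)\text{ whenever }\nu(b)>0\}.
\]
Hence finitely many of these sets cover the simplex. Let $\nu_j$ be the first of the corresponding vectors for which the conditional law of $\xi_{j+1}$ given $\F^{[0]}_j$ lies in $O_{\nu_j}$. For $j\ge1$ set $\xi_j=(\beta_j,\nu_j)$ and $P_j((\beta,\nu),\cdot)=\nu$. The vector $\nu_0$ is deterministic, and we set $P_0(o,\cdot)=\nu_0$. If the $\beta_j$ are constant, only $\nu_0$ depends on $(\F,X)$.
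\end{proof}

\begin{lemma}\label{lem:near}
If $\X$ $(\eta,\eps,h)$-follows a chain $\A$ of length $N$, then $\AW(\X,\A)\le1/N+\eps+N\eta$.
\end{lemma}
\begin{proof}
Pass to an extension $(\F,X)$ in which new independent uniform variables are revealed at each of the times $(j/N+h)\wedge1$, $1\le j\le N$. We use them to define $a_0=o,a_1,\dots,a_N$. If $a_j=\xi_j$ and $\xi_{j+1}=b\ne\dagger$, we accept $b$ as the value of $a_{j+1}$ with probability
\[
(1-\eta)P_j(a_j,b)\big/\Prob(\xi_{j+1}=b\,|\F_j^{[h]}),
\]
which is at most $1$ by \eqref{eq:follow}. Whenever no value is accepted, we draw $a_{j+1}$ afresh from $P_j(a_j,\cdot)$.

On $\{a_j=\xi_j\}$, the conditional probability of accepting $b$ is $(1-\eta)P_j(a_j,b)$. So $(a_j,\F_j^{[h]})_j$ is a realization of $\A$, and $\Prob(a_N\ne\xi_N)\le N\eta$. The delay between $\F$ and the filtration of this realization is at most $1/N$. The claim follows from \eqref{eq:close} and Lemma~\ref{lem:upper}.
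\end{proof}

\begin{corollary}\label{cor:compact}
The space $\FR(S)$ is compact.
\end{corollary}
\begin{proof}
It is totally bounded by the last two lemmas. If $\AW(\X^k,\X^{k+1})<2^{-k}$ for all $k$, gluing along a path gives extensions whose filtrations are Cauchy for $\delta$ and whose variables are Cauchy in probability. By Lemma~\ref{lem:upper}, their limit is an $\AW$-limit of $(\X^k)_k$.
\end{proof}

The shift $h$ is there for the next lemma. It allows us to rely on right-continuity alone, so that fixed times of discontinuity cause no trouble.

\begin{lemma}[Stability]\label{lem:stable}
If $x\in\FR(S)$ $(\eta,\eps,0)$-follows $\A$ and $\eta<\frac12$, then there is a rational $h\in(0,1/N)$ such that all classes in a neighborhood of $x$ $(2\eta,2\eps,h)$-follow $\A$.
\end{lemma}
\begin{proof}
Otherwise, for every $n>N$ there is $y_n$ with $\AW(x,y_n)<1/n$ that does not $(2\eta,2\eps,1/n)$-follow $\A$. Take a representative of $x$ with witnesses $\xi_j$. By Theorem~\ref{thm:star}, it has an extension $(\G,X)$ on whose space there are $(\G^n,Y^n)\in y_n$ with $\delta(\G,\G^n)+\|d(X,Y^n)\|_0<1/n$. The $\xi_j$ are also witnesses for $(\G,X)$.

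Put $\Hs^n_j:=(\G^n)^{[1/n]}_j$. For $j\ge1$ we have $\G_{j/N}\subset\Hs^n_j\subset\G_{j/N+2/n}$. Hence, for bounded $Z$,
\begin{equation}\label{eq:sandwich}
\big\|\E[Z|\Hs^n_j]-\E[Z|\G_{j/N}]\big\|_2\le\big\|\E[Z|\G_{j/N+2/n}]-\E[Z|\G_{j/N}]\big\|_2\longrightarrow0 .
\end{equation}
Let $\xi^n_N:=\xi_N$ on $\{d(X,Y^n)\le\eps\}$ and $\xi^n_N:=\dagger$ elsewhere. For $j=N-1,\dots,0$, let $\xi_j^n:=\xi_j$ on the event
\[
\big\{\Prob(\xi^n_{j+1}=b\,|\Hs^n_j)\ge(1-2\eta)P_j(\xi_j,b)\text{ for all }b\in A_{j+1}\big\},
\]
and $\xi_j^n:=\dagger$ elsewhere. Then $\xi^n_j$ is $\Hs^n_j$-measurable.

We claim that $\Prob(\xi^n_j\ne\xi_j)\to0$ for every $j$. This is clear for $j=N$. If it holds for $j+1$, then $\Prob(\xi^n_{j+1}=b\,|\Hs^n_j)\to\Prob(\xi_{j+1}=b\,|\G^{[0]}_j)$ in probability, by \eqref{eq:sandwich} for $j\ge1$ and trivially for $j=0$. As $P_j$ has finitely many entries, \eqref{eq:follow} yields the claim for $j$.

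Since $\xi^n_0$ is deterministic, it equals $o$ for large $n$. Then the $\xi^n_j$ witness that $y_n$ $(2\eta,2\eps,1/n)$-follows $\A$, a contradiction.
\end{proof}

We come to the refinement step. Its essential feature is that the exceptional event in \eqref{eq:rare} does not depend on $y$ or $\A'$.

\begin{lemma}[Refinement]\label{lem:refine}
Let $y\in\FR(S)$ $(\eta,\eps,h)$-follow a chain $\A$ of length $N$, where $\eta<\frac12$. Let $n$ be a multiple of $N$ such that $nh$ is an integer, and put $i_0=0$, $i_N=n$ and $i_j=n(j/N+h)$ for $0<j<N$. Given $\eta'\in(0,1)$ and $\eps'>0$, the class $y$ $(\eta',\eps',0)$-follows a chain $\A'$ of length $n$ with the following property.

Let $(a_j,\Hs_j)_j$ be a realization of $\A$. For $1\le j\le N$, let $(V_j,W_j)$ be uniform on $[0,1]^2$, $\Hs_j$-measurable and independent of $\Hs_{j-1}\vee\sigma(a_j)$. Then there is a realization $(a'_i,\Hs'_i)_i$ of $\A'$ on the same space such that $\Hs'_{i_j}=\Hs_j$ for all $j$ and
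\begin{equation}\label{eq:rare}
d\big(e(a_N),e'(a'_n)\big)\le\eps+\eps'\qquad\text{a.s.\ on }\{\min\nolimits_jV_j>2\eta\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $(\F,Y)\in y$ follow $\A$ with witnesses $\xi_j$. Choose $\gamma\in(0,\eta']$ such that $n\gamma\le\eta P_j(a,b)$ for all positive entries of the matrices $P_j$. By Lemma~\ref{lem:exist}, $(\F,Y)$ $(\gamma,\eps',0)$-follows a chain $\A'$ of length $n$, with witnesses $\zeta_i\ne\dagger$ such that $\xi_j=\ell_j(\zeta_{i_j})$ for suitable functions $\ell_j$.

Call a state $z\in A'_i$ \emph{charged} if $\Prob(\zeta_i=z)>0$. By \eqref{eq:follow}, realizations of $\A'$ visit only charged states. For $j<N$ and charged $z\in A'_{i_j}$, let $\mu_z$ be the law of the block of steps $i_j+1,\dots,i_{j+1}$ of $\A'$ started in $z$. We regard $\ell_{j+1}$ as a function of this block. Iterating \eqref{eq:follow} shows that, on $\{\zeta_{i_j}=z\}$, the conditional law of the corresponding block of $\zeta$ given $\F^{[h]}_j$ dominates $(1-\gamma)^n\mu_z$. So the two laws differ by at most $n\gamma$ on every set. Using \eqref{eq:follow} for $\xi$ and the choice of $\gamma$, we obtain
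\[
\mu_z(\ell_{j+1}=b)\ge(1-2\eta)P_j(\ell_j(z),b),\qquad b\in A_{j+1}.
\]
If $\ell_j(z)\ne\dagger$, there is consequently a probability $\mu_z'$ such that
\begin{equation}\label{eq:split}
\mu_z=(1-2\eta)\sum_bP_j(\ell_j(z),b)\,\mu_z(\,\cdot\,|\,\ell_{j+1}=b)+2\eta\,\mu'_z .
\end{equation}

We construct $a'$ block by block. Given $z=a'_{i_j}$, we use $W_{j+1}$ to draw the next block from
\[
\begin{cases}
\mu_z(\,\cdot\,|\,\ell_{j+1}=a_{j+1})&\text{if }\ell_j(z)=a_j\text{ and }V_{j+1}>2\eta,\\
\mu'_z&\text{if }\ell_j(z)=a_j\text{ and }V_{j+1}\le2\eta,\\
\mu_z&\text{if }\ell_j(z)\ne a_j.
\end{cases}
\]
This block is $\Hs_{j+1}$-measurable, and by \eqref{eq:split} its conditional law given $\Hs_j$ is $\mu_z$. Setting $\Hs'_i:=\Hs_j\vee\sigma(a'_{i_j},\dots,a'_i)$ for $i_j\le i<i_{j+1}$ and $\Hs'_n:=\Hs_N$, we therefore obtain a realization of $\A'$.

If all $V_j$ exceed $2\eta$, then $\ell_j(a'_{i_j})=a_j$ for all $j$. Finally, every charged $z\in A'_n$ with $\ell_N(z)\ne\dagger$ satisfies $d(e(\ell_N(z)),e'(z))\le\eps+\eps'$, by \eqref{eq:close} for $\xi$ and for $\zeta$. This proves \eqref{eq:rare}.
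\end{proof}

\section{Skorokhod representation in continuous time}
We now prove Theorems~\ref{thm:main} and~\ref{thm:families}.

For the positive statements we may assume that $S$ is compact with diameter at most $1$. Indeed, every Polish space $S$ is an intersection of open subsets $O_1,O_2,\dots$ of the Hilbert cube $Q$, and $\FR(S)$ is a subspace of $\FR(Q)$. A $Q$-valued representative of a class in $\FR(S)$ lies in $S$ almost surely. To make it $S$-valued everywhere, we compose it with the following Borel map $\rho:Q\to S$. On $S$, let $\rho$ be the identity. For $z\notin S$, let $n(z)$ be the first $n$ with $z\notin O_n$, and let $\rho(z)$ be the first term $s$ of a fixed dense sequence in $S$ with $d(z,s)<d(z,S)+1/n(z)$. The map $\rho$ is continuous at every point of $S$, so all continuity statements below are preserved.

We write $\Omega=\Omega_0\times\Omega_+$, where $\Omega_0$ is the coordinate $q=0$, and denote the canonical filtration of $\Omega_+$ by $\B^+$. Each coordinate may be split into countably many independent uniform variables.

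\subsection{Totally disconnected families}
The following proposition gives the implication from (a) to (b) in Theorem~\ref{thm:families}. Together with Lemma~\ref{lem:upper} it also proves Corollary~\ref{cor:seq}.

\begin{proposition}\label{prop:lift}
Let $S$ be compact, let $K$ be a totally disconnected compact metric space, let $c\mapsto x_c$ be a continuous map $K\to\FR(S)$, and let $\eps>0$. Then there are $(\G^c,Y^c)\in x_c$ on $\Omega_+$ such that $\delta(\G^c,\B^+)\le\eps$, the map $c\mapsto\G^c$ is $\delta$-continuous, and $c\mapsto Y^c(\omega)$ is continuous for every $\omega$.
\end{proposition}
\begin{proof}
Split the coordinates of $\Omega_+$ into independent uniform variables $U_{q,k}$, where $q\in\Q\cap(0,1]$ and $k\ge0$, and put $\Ns^k_t:=\sigma(U_{q,k}:q\le t)$.

\emph{Step 1: A tree of chains.} We construct integers $N_k$ with $N_{k+1}\ge2N_k$, and finite partitions of $K$ into clopen cells, each refining the previous one. Put $\eps_k=2^{-k}$ and $\eta_k=2^{-k-2}/N_k$. To each cell $C$ of level $k$ we attach
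\begin{itemize}
\item a chain $\A^C$ of length $N_k$ and a rational $h_C\in[0,1/N_k)$ such that $x_c$ $(\eta_k,\eps_k,h_C)$-follows $\A^C$ for all $c\in C$;
\item a realization $(a^C_j,\Hs^C_j)_j$ of $\A^C$ on $\Omega_+$ with $\Hs^C_{N_k}=\bigvee_{l<k}\Ns^l_1$.
\end{itemize}
At level $0$ we take $N_0\ge4/\eps$, the single cell $K$, a chain with one state at each time, $h_K=0$ and trivial $\sigma$-algebras.

Suppose that level $k$ is given. Let $N_{k+1}$ be a multiple of $2N_k$ such that all $N_{k+1}h_C$ are integers. For each cell $C$ and each $c\in C$, Lemma~\ref{lem:refine} provides a chain $\A'_c$ of length $N_{k+1}$ which $x_c$ $(\eta_{k+1}/2,\eps_{k+1}/2,0)$-follows. By Lemma~\ref{lem:stable} there are a rational $h_c$ and a clopen neighborhood of $c$ in $C$, all of whose points $c'$ are such that $x_{c'}$ $(\eta_{k+1},\eps_{k+1},h_c)$-follows $\A'_c$. By compactness, $C$ splits into finitely many clopen cells $C'$, each contained in one of these neighborhoods. We attach the corresponding chain and shift to $C'$.

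To realize $\A^{C'}$, split $U_{j/N_k,k}$ into two independent uniform variables $V_{k,j},W_{k,j}$. Apply Lemma~\ref{lem:refine} with these variables to the realization $(a^C_j,\ \Hs^C_j\vee\Ns^k_{j/N_k})_j$ of $\A^C$. The same variables $V_{k,j},W_{k,j}$ are used for all cells. This completes the construction.

\emph{Step 2: Estimates along the tree.} For a cell $C$ of level $k$, let $Y^C:=e^C(a^C_{N_k})$ and let $\G^C$ be the augmentation of
\[
\Hs^C_{\lfloor N_kt\rfloor}\vee\bigvee_{l\ge k}\Ns^l_t .
\]
Then $(\G^C,Y^C)\in\A^C$, and $\G^K=\B^+$. Let $C'\subset C$ be a cell of level $k+1$. For each $1\le j\le N_k$, the value of $\Hs^C_{\lfloor N_kt\rfloor}\vee\Ns^k_t$ at time $j/N_k$ equals the value of $\Hs^{C'}_{\lfloor N_{k+1}t\rfloor}$ at time $(j/N_k+h_C)\wedge1$. Since both families increase,
\begin{equation}\label{eq:step}
\delta(\G^C,\G^{C'})\le2/N_k .
\end{equation}
Moreover, \eqref{eq:rare} gives $d(Y^C,Y^{C'})\le2\eps_k$ a.s.\ outside the event
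\[
R_k:=\{\min\nolimits_jV_{k,j}\le2\eta_k\}.
\]
This event is the same for all $C$ and $C'$, and its probability is at most $2^{-k-1}$.

\emph{Step 3: The limit.} Let $C_k(c)$ be the cell of level $k$ that contains $c$. By the Borel--Cantelli lemma, for almost every $\omega$ the locally constant functions $c\mapsto Y^{C_k(c)}(\omega)$ converge uniformly on $K$. Let $Y^c(\omega)$ be their limit, and let it be a fixed point of $S$ on the exceptional null set. By \eqref{eq:step}, $\G^{C_k(c)}$ converges to a filtration $\G^c$ with $\delta(\G^c,\G^{C_k(c)})\le4/N_k$. This gives both continuity statements, as well as $\delta(\G^c,\B^+)\le\eps$. Finally, Lemma~\ref{lem:near} yields
\[
\AW(x_c,\A^{C_k(c)})\le1/N_k+\eps_k+N_k\eta_k\longrightarrow0 ,
\]
so that $(\G^c,Y^c)\in x_c$ by Lemma~\ref{lem:upper}.
\end{proof}

\subsection{Simultaneous representations}
We parametrize the compact space $\FR(S)$ by a totally disconnected one, and choose the parameter at random at time zero.

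For $k\ge1$, let $\varphi_{k,1},\dots,\varphi_{k,n_k}$ be a continuous partition of unity on $\FR(S)$ whose supports have diameter at most $2^{-k}$. Put $\Phi_{k,i}:=\varphi_{k,1}+\dots+\varphi_{k,i}$ and $\Phi_{k,0}:=0$. The set
\[
K:=\Big\{c\in\prod_k\{1,\dots,n_k\}:\ \bigcap_k\operatorname{supp}\varphi_{k,c_k}\ne\emptyset\Big\}
\]
is compact and totally disconnected. The unique point $x_c$ of the intersection depends continuously on $c\in K$. Let $(\G^c,Y^c)$ be given by Proposition~\ref{prop:lift}, with $\eps/7$ in place of $\eps$.

Identify $\Omega_0$ with $[0,1)^\N$. For $x\in\FR(S)$ and $u\in\Omega_0$, define $c(x,u)$ by letting $c_k(x,u)$ be the index $i$ with $\Phi_{k,i-1}(x)\le u_k<\Phi_{k,i}(x)$. Then $c(x,u)\in K$ and $x_{c(x,u)}=x$. Put
\[
m_k(x,u):=\min_{1\le i\le n_k}|u_k-\Phi_{k,i}(x)|,\qquad Z^x(u,\omega):=Y^{c(x,u)}(\omega).
\]
For fixed $x$ and almost every $u$, all $m_k(x,u)$ are positive. For such $u$,
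\begin{equation}\label{eq:cont}
y\mapsto c(y,u)\quad\text{and}\quad y\mapsto Z^y(u,\omega)\quad\text{are continuous at }x .
\end{equation}

Given filtrations $\Ls^u$ on $\Omega_+$, $u\in\Omega_0$, we define a filtration $\int\Ls^u\,du$ on $\Omega$. At time $t$ it consists of the events whose $u$-section belongs to $\Ls^u_t$ for almost every $u$. It reveals $u$ at time zero, and delays between such filtrations can be estimated sectionwise. On a set of $u$ where $\Ls^u$ is constant, it agrees with the augmented product filtration, because conditional expectations given the latter are computed sectionwise.

\begin{lemma}\label{lem:section}
Let $E\subset\Omega_0$ have positive measure, and let $\Ls^u=\G^{c(x,u)}$ for $u\in E$. Then $(\int\Ls^u\,du,Z^x)$, conditioned on $E\times\Omega_+$, represents $x$.
\end{lemma}
\begin{proof}
Approximate $u\mapsto c(x,u)$ uniformly by Borel maps that take finitely many values in the compact set $\{c:x_c=x\}$. For each of these maps, the analogous filtered random variable represents $x$ by Lemma~\ref{lem:mix}(i). Its filtration converges in $\delta$ and its variable converges pointwise, by Proposition~\ref{prop:lift}. Apply Lemma~\ref{lem:upper}.
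\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $\G^x:=\int\G^{c(x,u)}\,du$ and $Y^x:=Z^x$. This represents $x$ by Lemma~\ref{lem:section}, and $\delta(\G^x,\B)\le\eps$. The continuity of the paths is \eqref{eq:cont}. If $x_n\to x$, then $L_n(u):=\delta(\G^{c(x_n,u)},\G^{c(x,u)})$ tends to zero almost surely by \eqref{eq:cont}, and so $\G^{x_n}\to\G^x$ almost surely. The converse implication follows from Lemma~\ref{lem:mix}(ii).
\end{proof}

In this construction, the filtration jumps when some $\Phi_{k,i}(x)$ crosses $u_k$. To obtain (b), we gradually withhold information as such a crossing is approached. This spoils the representation with probability at most $\frac12$, in which case we turn to an independent copy.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
\emph{Step 1: Removing the jumps.} For each word $w$ that is an initial segment of a point of $K$, fix one such point and write $\G^w$ for its filtration. Let $r_k$ be the maximum of $\delta(\G^c,\G^{c'})$ over all $c,c'\in K$ that share their first $k$ letters. Then $r_k\downarrow0$ and $r_0\le2\eps/7$. Put $\gamma_k:=2^{-k-2}/n_k$ and
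\[
E_x:=\{u:\ m_k(x,u)\ge\gamma_k\text{ for all }k\}.
\]
The $k$-th condition fails with probability at most $2^{-k-1}$, so $E_x$ has measure at least $\frac12$. Let $w_k=w_k(x,u)$ consist of the first $k$ letters of $c(x,u)$, and let
\[
\psi_0:=0,\qquad\psi_k=\psi_k(x,u):=\max_{1\le j\le k}\big(1-m_j(x,u)/\gamma_j\big)^+ .
\]
Define $\Ls^{x,u}$ as the augmentation of
\begin{equation}\label{eq:L}
\bigvee_{k\ge0}\G^{w_k}_{t-r_k-2\psi_k},\qquad t<1,
\end{equation}
and define $\Ls^{x,u,k}$ in the same way, using only the terms $0,\dots,k$.

If $u\in E_x$, then all $\psi_k$ vanish and $\G^{c(x,u)}_{t-2r_k}\subset\G^{w_k}_{t-r_k}\subset\G^{c(x,u)}_t$. Hence $\Ls^{x,u}=\G^{c(x,u)}$. For arbitrary $u$ and $l>k$ we have $\psi_l\ge\psi_k$, and therefore $\G^{w_l}_{t-r_l-2\psi_l}\subset\G^{w_k}_{t+r_k-2\psi_k}$. This shows that
\begin{equation}\label{eq:trunc}
\delta(\Ls^{x,u},\Ls^{x,u,k})\le2r_k .
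\end{equation}
For $k=0$ we obtain $\delta(\Ls^{x,u},\B^+)\le3r_0+\eps/7\le\eps$.

Fix $k$ and $\kappa\in(0,\frac12)$. Let $y$ be so close to $x$ that $|\Phi_{j,i}(x)-\Phi_{j,i}(y)|\le\kappa\gamma_j$ for all $j\le k$ and all $i$. Then $|\psi_j(x,u)-\psi_j(y,u)|\le\kappa$ for all $j\le k$ and all $u$. If $w_j(x,u)\ne w_j(y,u)$, then some $u_l$ with $l\le j$ lies between $\Phi_{l,i}(x)$ and $\Phi_{l,i}(y)$ for some $i$. In this case $\psi_j\ge1-\kappa>\frac12$ for both $x$ and $y$, so the $j$-th term of \eqref{eq:L} is trivial for both. Hence $\delta(\Ls^{x,u,k},\Ls^{y,u,k})\le2\kappa$, and \eqref{eq:trunc} gives
\[
\delta(\Ls^{x,u},\Ls^{y,u})\le4r_k+2\kappa\qquad\text{for all }u .
\]
Consequently $\Ls^x:=\int\Ls^{x,u}\,du$ is $\delta$-continuous in $x$, and $\delta(\Ls^x,\B)\le\eps$.

\emph{Step 2: Independent copies.} Splitting the coordinates identifies $\Omega$ with $\Omega^\N$, and $\B$ with the augmented product of the canonical filtrations. Write $(u^m,\omega^m)_{m\ge1}$ for the points of $\Omega^\N$. Let $\G^x$ be the augmented product of copies of $\Ls^x$. It is $\delta$-continuous in $x$, and $\delta(\G^x,\B)\le\eps$. Let $M_x$ be the first $m$ with $u^m\in E_x$, which is a.s.\ finite, and put
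\[
Y^x:=Z^x(u^{M_x},\omega^{M_x}).
\]
The event $\{M_x=m\}$ belongs to $\G^x_0$. Conditioned on it, $(\G^x,Y^x)$ is an extension of the variable in Lemma~\ref{lem:section} with $E=E_x$. Thus $(\G^x,Y^x)\in x$ by Lemma~\ref{lem:mix}(i).

The first $k$ conditions defining $E_x$ describe a set that depends continuously on $x$ in measure, and the remaining ones remove measure at most $2^{-k-1}$. So the measure of $E_x\triangle E_y$, and with it $\lambda(M_x\ne M_y)$, tends to zero as $y\to x$. In view of \eqref{eq:cont}, $Y^y\to Y^x$ in probability.

\emph{Step 3: Conclusion.} We have shown that $x\mapsto(\G^x,Y^x)$ is continuous. The map that sends a pair $(\G,Y)$ to its class is a left inverse, and it is $1$-Lipschitz by Lemma~\ref{lem:upper}. Hence our map is a homeomorphism onto its range. The range is closed, since it is the set of fixed points of the composition of the two maps.

Finally, consider the original Polish space with its original metric. If $\AW_p(x_n,x)\to0$, the laws of $Y^{x_n}$ converge in the $p$-Wasserstein distance. Their $p$-th moments are then uniformly integrable, so convergence in probability implies convergence in $L^p$. The converse follows from Theorem~\ref{thm:star}.
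\end{proof}

\begin{remark}\label{rem:discrete}
We explain how the discrete-time representation of \cite{BPS} is recovered. View a process with filtration $(\F_j)_{j=1}^N$ as a random path with the filtration $\F_{\lfloor(N+1)t\rfloor}$, where $\F_0$ is trivial and $\F_N$ contains all events. For $\eps<1/(N+1)$, the $\eps$-bicausal couplings are exactly the bicausal ones, so this is a topological embedding.

Apply Theorem~\ref{thm:main}(a) with $\eps<1/(2N+2)$, and put $\Hs_j:=\B_{(j+1/2)/(N+1)}$. For every $x$ we have $\G^x_{j/(N+1)}\subset\Hs_j\subset\G^x_t$ for some $t<(j+1)/(N+1)$. On a common extension as in Remark~\ref{rem:inv}, backward induction shows that the iterated conditional laws of $Y^x$ given $(\Hs_j)_j$ coincide with those of the original process. Thus all $Y^x$ are representatives on the single basis $(\Omega,\lambda,(\Hs_j)_{j=1}^N)$, which is isomorphic to $[0,1]^N$ with its coordinate filtration.
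\end{remark}

\subsection{The obstruction}
It remains to prove the implication from (b) to (a) in Theorem~\ref{thm:families}. For $K=[0,1]$ it yields Theorem~\ref{thm:main}(c). The idea is that a fair sign cannot be moved continuously from an earlier to a later time of disclosure without being tossed again.

Let $U$ be uniform and let $\xi$ be an independent fair sign. For $\theta\in[0,1]$ and $h\in[0,\frac14]$, let $x_{\theta,h}\in\FP$ be the class of
\[
X_t:=\xi\,(t-\tau)^+,\qquad\F_t:=\sigma(U,\xi1_{\{\tau\le t\}}),\qquad\text{where }\tau:=\tfrac12+h1_{\{U<\theta\}} .
\]
If $d>1$, the other coordinates are set to zero. By Lemma~\ref{lem:mix}(ii), the map $(\theta,h)\mapsto x_{\theta,h}$ is continuous. The class $x_*:=x_{\theta,0}$ does not depend on $\theta$.

Let $0<a\le h$ and $(\G,Y)\in x_{\theta,h}$. Put $s:=\operatorname{sign}Y_1$ and $E:=\{Y_{1/2+a}=0\}$. By Remark~\ref{rem:inv},
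\begin{equation}\label{eq:props}
E\in\G_0,\qquad\Prob(E)=\theta,\qquad s1_{E^c}\text{ is }\G_{1/2}\text{-measurable},\qquad\E[s1_E|\G_{1/2+a/2}]=0 .
\end{equation}
These properties are Hoover--Keisler invariants. The argument below uses nothing else about the representatives, so it also applies to probability spaces that are not standard.

\begin{proof}[Proof of Theorem~\ref{thm:families}, (b)$\Rightarrow$(a)]
Suppose that $K$ has a connected subset $K'$ with more than one point. Fix $c_*\in K'$, and let $r(c)$ be the distance from $c$ to $c_*$. Choose a continuous function $\theta:(0,\infty)\to[0,1]$ such that both $\{\theta=0\}$ and $\{\theta=1\}$ contain nondegenerate intervals in every neighborhood of $0$. Then
\[
x_{c_*}:=x_*,\qquad x_c:=x_{\theta(r(c)),\,r(c)\wedge1/4}\quad(c\ne c_*)
\]
is a continuous family. Assume that it has representatives $(\G^c,Y^c)$ as in (b).

Let $r_0\in(0,\frac14]$ be so small that $r$ exceeds $r_0$ somewhere on $K'$ and that $\delta(\G^c,\G^{c_*})\le\frac18$ whenever $r(c)\le r_0$. Choose $0<a<a'<b<b'<r_0$ with $\theta=0$ on $[a,a']$ and $\theta=1$ on $[b,b']$. By uniform continuity there is $0<\kappa<\min(a'-a,b'-b)$ such that the filtrations of any two points at distance at most $\kappa$ have delay at most $a/2$.

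Since $K'$ is connected, some finite sequence with steps of length at most $\kappa$ leads from $c_*$ to a point where $r>r_0$. Stop it at the first point with $r\ge b$, and start it at the last earlier point with $r\le a'$. We obtain points $c_0,\dots,c_m$ with
\[
a\le r(c_i)\le r_0,\qquad\theta(r(c_0))=0,\qquad\theta(r(c_m))=1,\qquad\delta(\G^{c_{i-1}},\G^{c_i})\le a/2 .
\]
Let $s_i$ and $E_i$ be the objects in \eqref{eq:props} that belong to $c_i$. Since $\Prob(E_0)=0$ and $\Prob(E_m)=1$, the events $B_i:=E_i\setminus\bigcup_{j<i}E_j$, $1\le i\le m$, form a partition up to null sets.

Any two of the filtrations $\G^{c_j}$ have delay at most $\frac14$, so $B_i\in\G^{c_i}_{1/4}$. Since $B_i\subset E_{i-1}^c$ and $\G^{c_{i-1}}_{1/2}\subset\G^{c_i}_{1/2+a/2}$, the variable $s_{i-1}1_{B_i}$ is $\G^{c_i}_{1/2+a/2}$-measurable. Since also $B_i\subset E_i$, the last property in \eqref{eq:props} gives $\E[s_is_{i-1}1_{B_i}]=0$. This means that $s_i\ne s_{i-1}$ on exactly half of $B_i$. Summing over $i$, we see that with probability at least $\frac12$ the signs $s_0,\dots,s_m$ are not all equal. As $|Y^{c_*}_1|=\frac12$, it follows that
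\[
\Prob\Big(\max_{0\le i\le m}|Y_1^{c_i}-Y_1^{c_*}|\ge\tfrac12\Big)\ge\tfrac12 .
\]
Now let $r_0$ run through a sequence tending to zero, and list the resulting finite sets of points one after the other. This gives a sequence converging to $c_*$. By Fatou's lemma, with probability at least $\frac12$ the terminal values along this sequence do not converge to $Y_1^{c_*}$. Evaluation at time $1$ is $J_1$-continuous, so this contradicts (b).
\end{proof}

\begin{remark}
The counterexample uses only real-valued continuous martingale-free data of the simplest kind, namely one fair sign and one starting time with two possible values. So the obstruction is not caused by jumps of the paths. We also point out that the maps in Theorem~\ref{thm:main} come without a modulus of continuity. The equality of distances in Theorem~\ref{thm:star} can in general not be combined with almost sure convergence, already for the classical Wasserstein distance, see \cite[Section~7]{BPS}.
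\end{remark}

\end{document}
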